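\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem*{resA}{Main result}
\newtheorem*{resB}{Reverse Faber--Krahn inequalities}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\db}{\partial_{\bar z}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\dd}{\,\mathsf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Omg}{\Omega}
\newcommand{\Op}{\mathsf{D}_\Omega}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\ri}{r_{\rm i}}
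\newcommand{\ov}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\title[Spectral gap and analytic capacity]{The spectral gap of graphene quantum dots and analytic capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the first positive eigenvalue of the massless Dirac operator with infinite mass boundary conditions on a bounded planar $C^2$-domain is at most its value for the unit disk times the analytic capacity of the domain at any of its points. The domain may have holes, and equality holds only for disks. It follows that the disk maximizes the spectral gap among all domains of given inradius, and among simply connected domains of given conformal radius. These two consequences extend to positive masses and to all quantum dot boundary conditions. The test function is obtained by solving a Riemann--Hilbert problem. For simply connected domains we also show that the bound has the correct order, and we find the best constant in the bound by perimeter over area, which answers a question of Duran, Mas and Sanz-Perela.
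\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and main results}
Low energy electrons in a piece of graphene $\Omg\subset\R^2$ are modelled by the massless Dirac operator $\Op$ with infinite mass boundary conditions. Its spectrum is discrete and symmetric, so the gap around zero is determined by the first positive eigenvalue $\mu_1(\Omg)$. For the unit disk $\D$ one has $\mu_1(\D)\approx1.4347$.

For the Dirichlet Laplacian, the disk maximizes the lowest eigenvalue when the inradius is fixed, by domain monotonicity. It also does so when the conformal radius is fixed, by a theorem of P\'olya and Szeg\H{o}~\cite{PS}, which Hersch~\cite{He} extended to domains with holes. The proofs do not carry over to $\Op$. Its boundary condition involves the normal vector, and an eigenfunction of a subdomain cannot be extended by zero.

Consider first what is known for simply connected domains. The lower bound $\mu_1(\Omg)\ge\sqrt{2\pi/|\Omg|}$ is proved in~\cite{BFSV2}, and a proof of the Faber--Krahn inequality $\mu_1(\Omg)\ge\sqrt{\pi/|\Omg|}\,\mu_1(\D)$ has recently been given by Ammari and Qiu~\cite{AQ}. The first upper bound attained by the disk is due to Lotoreichik and Ourmi\`eres-Bonafos~\cite{LO}. For a $C^3$-domain containing the origin it reads
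\begin{equation}\label{eq:LO}
\mu_1(\Omg)\le\Big(\frac{2\pi}{|\Omg|+\pi\dist(0,\p\Omg)^2}\Big)^{1/2}\kappa_\star\|f'\|_{\mathcal H^2(\D)}\,\mu_1(\D),
\end{equation}
where $\kappa_\star$ is the maximal absolute curvature of $\p\Omg$ and $f\colon\D\to\Omg$ is conformal with $f(0)=0$. Their bounds for convex and for nearly circular domains are consequences of~\eqref{eq:LO}. Antunes, Benguria, Lotoreichik and Ourmi\`eres-Bonafos~\cite[Theorem~3]{ABLO} then proved, for smooth domains of inradius $\ri$, that
\begin{equation}\label{eq:ABLO}
\mu_1(\Omg)\le\frac{|\p\Omg|}{|\Omg|+\pi\ri^2}\,\mu_1(\D).
\end{equation}
Duran, Mas and Sanz-Perela~\cite{DMS2} obtained the Payne--Weinberger-type inequality
\begin{equation}\label{eq:DMS}
\sqrt{|\Omg|}\,\mu_1(\Omg)\le\sqrt\pi\,\mu_1(\D)+C\delta,\qquad \delta:=\frac{|\p\Omg|}{\sqrt{4\pi|\Omg|}}-1,
\end{equation}
with $C\approx32.004$. All three bounds tend to infinity when the boundary is made to oscillate rapidly, and none of them is established for domains with holes. Duran~\cite{Du} gives an upper bound for arbitrary topology, in terms of the perimeter and the first Dirichlet eigenvalue, but that bound is never attained.

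Our bound involves the \emph{analytic capacity} of $\Omg$ at a point $a\in\Omg$,
\[
\gamma(\Omg,a):=\sup\big\{|F'(a)|\colon F\colon\Omg\to\D\text{ holomorphic},\ F(a)=0\big\}.
\]
It is at most $1/\dist(a,\p\Omg)$. For simply connected $\Omg$ it is the reciprocal of the conformal radius at $a$.

\begin{resA}
For every bounded $C^2$-domain $\Omg\subset\R^2$ and every $a\in\Omg$,
\begin{equation}\label{eq:main}
\mu_1(\Omg)\le\gamma(\Omg,a)\,\mu_1(\D).
\end{equation}
Equality holds if and only if $\Omg$ is a disk centred at $a$.
\end{resA}

Theorem~\ref{thm:main} is in fact stronger. It replaces $1/\gamma(\Omg,a)$ by a mean distance $\cR(\Omg,a)$ from $a$ to the boundary, which is at least as large. It has the following consequences.

\begin{resB}
Every bounded $C^2$-domain satisfies
\begin{equation}\label{eq:inradius}
\mu_1(\Omg)\le\frac{\mu_1(\D)}{\ri}.
\end{equation}
If $\Omg$ is simply connected and $f\colon\D\to\Omg$ is conformal, then
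\begin{equation}\label{eq:conformal}
\mu_1(\Omg)\le\frac{\mu_1(\D)}{\|f-f(0)\|_{\mathcal H^1(\D)}}\le\frac{\mu_1(\D)}{|f'(0)|}.
\end{equation}
The bounds on $\mu_1(\Omg)$ are strict unless $\Omg$ is a disk.
\end{resB}

Already~\eqref{eq:inradius} implies both~\eqref{eq:LO} and~\eqref{eq:ABLO}; see Remark~\ref{rem:compare}. On simply connected domains these bounds are also correct up to an absolute factor, because $\mu_1(\Omg)\ge c_0/\ri$ (Proposition~\ref{prop:lower}). The comparisons with the disk of the same inradius, and of the same conformal radius, hold for all masses and all quantum dot boundary conditions (Theorem~\ref{thm:mass}).

On long thin domains, bounds by area and perimeter can be smaller than~\eqref{eq:main}, and we treat them separately in Theorem~\ref{thm:AP}. For simply connected domains we show that
\[
\mu_1(\Omg)<\frac\pi4\,\frac{|\p\Omg|}{|\Omg|},
\]
and that $\pi/4$ is optimal. It is asked in~\cite[\S1.2]{DMS2} whether this holds, non-strictly, with $\mu_1(\D)/2$ in place of $\pi/4$. Since $\mu_1(\D)<\pi/2$, the answer is no. We also prove~\eqref{eq:DMS} with $C=4$, and show that it fails for $C<\pi^{3/2}/2\approx2.78$.

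\begin{rem}
We prove~\eqref{eq:main} only for zero mass and infinite mass boundary conditions. We do not determine the best constant in~\eqref{eq:DMS}, and we make no claim of monotonicity of $\mu_1$ for general pairs of nested domains.
\end{rem}

\subsection{Strategy of the proof}
There are three steps. We first reduce the problem to finding a scalar function on which a quadratic form is negative. This form was introduced in~\cite{ABLO}.

Next, we replace the Riemann map by a holomorphic function $h$ for which $h^2\dd z/(\ii(z-a))$ is non-negative along $\p\Omg$. Such a function exists for any topology, and it defines a probability measure $\omega$ on $\p\Omg$. Up to a constant phase, $h/\sqrt{z-a}$ is a holomorphic spinor of the kind used by Chelkak, Hongler and Izyurov~\cite{CHI1,CHI2} for the Ising model. We borrow from that theory the idea of proving uniqueness by integrating the square of a solution.

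Finally, we multiply $h$ by a radial profile of the disk and add a correction, which solves a second boundary value problem. The Cauchy--Pompeiu formula bounds the form of this test function by the $\omega$-mean of an explicit function of $|z-a|$. That function lies below its tangent line at $1$, which gives the result.

\subsection{Structure of the paper}
Section~\ref{sec:op} fixes the notation and recalls the operator. The variational criterion is the subject of Section~\ref{sec:var}, and the main result is proved in Section~\ref{sec:main}. Section~\ref{sec:more} deals with other masses and boundary conditions, and with bounds by area and perimeter. Appendix~\ref{app:bessel} contains an inequality for Bessel functions and Appendix~\ref{app:lower} the lower bound.

\section{The Dirac operator with infinite mass boundary conditions}\label{sec:op}

\subsection{Setting and notation}
We identify $\R^2$ with $\C$ and write $\T=\p\D$. A \emph{domain} is a bounded, connected, open set with $C^2$ boundary. Its outer unit normal $\bn$ is regarded as a complex number, and $\dd\Sigma$ is arc length. The $L^2$ inner products on $\Omg$ and $\p\Omg$ are $(\cdot,\cdot)_\Omg$ and $(\cdot,\cdot)_{\p\Omg}$, with norms $\|\cdot\|_\Omg$ and $\|\cdot\|_{\p\Omg}$. We set $\|f\|_{\mathcal H^1(\D)}=\frac1{2\pi}\int_0^{2\pi}|f(e^{\ii\theta})|\dd\theta$.

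By Kellogg's theorem~\cite[Chapter 3]{Pom}, a conformal map between two such domains is of class $C^{1,\sigma}$ up to the boundary for every $\sigma<1$, with non-vanishing derivative. Cauchy's estimates then show that its derivative belongs to $H^1$.

When $0\in\Omg$ we put
\[
r=|z|,\qquad\be=z/|z|,\qquad\eth=2\ov\be\,\db .
\]
The operator $\eth$ annihilates holomorphic functions and acts as $\mathsf d/\mathsf dr$ on radial ones. The Sobolev space $W^{1,4}(\Omg)$ is an algebra of functions continuous on $\ov\Omg$. For $X\in W^{1,4}(\Omg)$ the Cauchy--Pompeiu formula takes the form
\begin{equation}\label{eq:CP}
\int_\Omg\frac{\eth X}{r}\dd x=\int_{\p\Omg}\frac{\bn\ov\be X}{r}\dd\Sigma-2\pi X(0).
\end{equation}

\subsection{The operator and the disk}
\begin{dfn}
The operator $\Op$ in $L^2(\Omg,\C^2)$ is given by
\begin{align*}
\Op(u,v)^\top&=(-2\ii\p_zv,\,-2\ii\db u)^\top,\\
\dom\Op&=\{(u,v)^\top\in H^1(\Omg,\C^2)\colon v=\ii\bn u\text{ on }\p\Omg\}.
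\end{align*}
\end{dfn}

It is self-adjoint~\cite[Theorem 1.1]{BFSV1} and has compact resolvent. It anticommutes with the charge conjugation $(u,v)\mapsto(\bar v,\bar u)$, so its spectrum is symmetric. Integration by parts gives
\begin{equation}\label{eq:green}
(-2\ii\p_zv,W)_\Omg=(v,-2\ii\db W)_\Omg+(u,W)_{\p\Omg}
\end{equation}
for $(u,v)^\top\in\dom\Op$ and $W\in H^1(\Omg)$. For an element of the kernel, the choice $W=u$ shows that the holomorphic functions $u$ and $\bar v$ vanish on $\p\Omg$. Hence $\Op$ is invertible and $\|\Op^{-1}\|=1/\mu_1(\Omg)$.

From now on $\mu:=\mu_1(\D)$. This is the first positive root of $J_0=J_1$; see~\cite[Appendix A]{LO}. We set
\[
p_1:=J_0(\mu)=J_1(\mu),\qquad c:=(2\mu-1)p_1^2 .
\]
The power series give $J_0(1.434)>J_1(1.434)$ and $J_1(1.435)>J_0(1.435)>0.54777$. Therefore
\begin{equation}\label{eq:num}
1.434<\mu<1.435,\qquad p_1^2>0.3,\qquad c>\tfrac12 .
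\end{equation}

\section{A variational criterion for $\mu_1(\Omg)$}\label{sec:var}
For $E>0$ and $U\in H^1(\Omg)$ let
\[
\frt_E[U]:=4\|\db U\|_\Omg^2-E^2\|U\|_\Omg^2+E\|U\|_{\p\Omg}^2 .
\]
The next statement is part of the characterization in~\cite{ABLO}, which was extended to $C^2$-domains in~\cite{DMS1,Du}. We include a short proof.

\begin{prop}\label{prop:var}
If $\frt_E[U]<0$ for some $U\in H^1(\Omg)$, then $\mu_1(\Omg)<E$.
\end{prop}

\begin{proof}
Suppose that $E\le\mu_1(\Omg)$. Let $\chi=(\chi_1,\chi_2)^\top:=(EU,-2\ii\db U)^\top$ and $(u,v)^\top:=\Op^{-1}\chi$. Using~\eqref{eq:green} with $W=u$ and with $W=U$ gives
\[
E(U,u)_\Omg=(v,\chi_2)_\Omg+\|u\|_{\p\Omg}^2,\qquad E\|U\|_\Omg^2=(v,\chi_2)_\Omg+(u,U)_{\p\Omg}.
\]
It follows that
\[
(\chi,\Op^{-1}\chi)_\Omg=2\re(v,\chi_2)_\Omg+\|u\|^2_{\p\Omg}
=2E\|U\|_\Omg^2-\|U\|_{\p\Omg}^2+\|u-U\|_{\p\Omg}^2 .
\]
The left side is at most $\|\chi\|_\Omg^2/E=E\|U\|_\Omg^2+4\|\db U\|_\Omg^2/E$. Hence $\frt_E[U]\ge0$.
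\end{proof}

\section{The main result and its proof}\label{sec:main}
We translate $\Omg$ so that the marked point $a$ is the origin.

\subsection{A Riemann--Hilbert problem}
Consider the real vector spaces
\[
W_\pm:=\{b\in W^{1,4}(\Omg)\colon\bn\ov\be\,b=\pm\bar b\text{ on }\p\Omg\}.
\]
Then $W_-=\ii W_+$. If $h\in W_+$ and $b\in W_-$, then on $\p\Omg$ we have $\bn\ov\be\,hb=\bar hb=-h\bar b$, and so
\begin{equation}\label{eq:bdry}
\bn\ov\be\,h^2=|h|^2,\qquad\bn\ov\be\,b^2=-|b|^2,\qquad\re(\bn\ov\be\,hb)=\re(\bar hb)=0 .
\end{equation}

\begin{lem}\label{lem:RH}
For every $\kappa\ge0$, the real linear map
\[
T_\kappa\colon W_-\to L^4(\Omg)\times\R,\qquad T_\kappa b=\big(\eth b-\kappa\bar b,\ \im b(0)\big),
\]
is bijective.
\end{lem}

\begin{proof}
We use the Riemann--Roch theorem for surfaces with boundary~\cite[Theorem C.1.10]{MS}. If $\p\Omg$ and $\lambda\colon\p\Omg\to\T$ are smooth, it states that
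\[
\db\colon\{b\in W^{1,4}(\Omg)\colon b=\lambda\bar b\text{ on }\p\Omg\}\to L^4(\Omg)
\]
is Fredholm of real index $\chi(\Omg)+\operatorname{wind}\lambda$. Here $\chi(\Omg)$ is the Euler characteristic, and $\operatorname{wind}\lambda$ is the total winding number along the positively oriented boundary.

The same is true when $\p\Omg$ is $C^2$ and $\lambda$ is $C^1$. Indeed, we may map $\Omg$ conformally onto a domain with analytic boundary, which preserves $W^{1,4}$ and the regularity of $\lambda$. We then write $\lambda=\lambda_0e^{2\ii\sigma}$, with $\lambda_0$ smooth and $\sigma$ real and $C^1$ on the closed domain. The substitution $b=e^{\ii\sigma}b_0$ replaces $\lambda$ by $\lambda_0$ and adds a compact term to $\db$.

For $W_-$ we have $\lambda=-\be\ov\bn$. The winding numbers of $\be$ and $\bn$ are $1$ and $\chi(\Omg)$, so the index equals $1$. Multiplication by $2\ov\be$ is an automorphism of $L^4(\Omg)$, and $b\mapsto\kappa\bar b$ is compact. The additional real condition lowers the index by one, so $T_\kappa$ has index zero.

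It remains to prove injectivity. If $T_\kappa b=0$, then $\eth(b^2)=2\kappa|b|^2$, and~\eqref{eq:CP} and~\eqref{eq:bdry} give
\[
2\kappa\int_\Omg\frac{|b|^2}{r}\dd x+\int_{\p\Omg}\frac{|b|^2}r\dd\Sigma+2\pi b(0)^2=0 .
\]
As $b(0)$ is real, every term vanishes. For $\kappa>0$ this gives $b=0$ at once. For $\kappa=0$ the function $b$ is holomorphic and zero on $\p\Omg$, so again $b=0$.
\end{proof}

Set $h:=-\ii T_0^{-1}(0,1)$. This is a holomorphic function in $W_+$ with $\re h(0)=1$. By~\eqref{eq:CP} with $X=h^2$, we have $2\pi h(0)^2=\int_{\p\Omg}|h|^2r^{-1}\dd\Sigma>0$. Hence $h(0)=1$.

\begin{dfn}
The probability measure $\omega$ on $\p\Omg$ and the \emph{mean radius} of $\Omg$ at the origin are
\[
\dd\omega:=\frac{|h|^2}{2\pi r}\dd\Sigma,\qquad\cR(\Omg,0):=\int_{\p\Omg}r\dd\omega=\frac1{2\pi}\|h\|_{\p\Omg}^2 .
\]
For $a\in\Omg$ we put $\cR(\Omg,a):=\cR(\Omg-a,0)$.
\end{dfn}

\begin{prop}\label{prop:R}
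One has $\cR(\Omg,a)\ge1/\gamma(\Omg,a)\ge\dist(a,\p\Omg)$. If $f\colon\D\to\Omg$ is conformal and $f(0)=a$, then $\cR(\Omg,a)=\|f-a\|_{\mathcal H^1(\D)}\ge|f'(0)|$.
\end{prop}

\begin{proof}
Let $a=0$. Garabedian's theorem~\cite{Ga} (see also~\cite[Chapters 12--13]{Be}) identifies $\gamma(\Omg,0)$ with $2\pi$ times the Szeg\H{o} kernel at $(0,0)$. Equivalently,
\[
\frac1{\gamma(\Omg,0)}=\min\Big\{\frac1{2\pi}\|k\|_{\p\Omg}^2\colon k\text{ in the Hardy space }\mathcal H^2(\Omg),\ k(0)=1\Big\}.
\]
Both sides transform in the same way under conformal maps, so $C^2$ regularity is enough. The choice $k=h$ gives the first inequality, and the second is the Schwarz lemma.

In the simply connected case let $F=f^{-1}$. Formula~\eqref{eq:CP} with $X=F^nh^2$ shows that $\int F^n\dd\omega=0$ for all $n\ge1$. Thus $F$ maps $\omega$ to the uniform measure on $\T$, and $\cR(\Omg,0)=\|f\|_{\mathcal H^1(\D)}$. Cauchy's formula gives $\|f\|_{\mathcal H^1(\D)}\ge|f'(0)|$.
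\end{proof}

\subsection{Transplanting the ground state of the disk}
We extend the two radial profiles of the ground state of $\D$ to all $r\ge0$, and introduce two auxiliary functions $\phi$ and $\xi$:
\[
\begin{array}{c|cccc}
 & p & q & \phi & \xi\\ \hline
0\le r\le1 & J_0(\mu r) & J_1(\mu r) & 1 & rpq\\
r\ge1 & p_1r^{-1/2} & p_1r^{-1/2} & r & p_1^2\big(1+2\mu(r-1)-\log r\big)
\end{array}
\]
All four functions are locally Lipschitz. For $0<r<1$ the Bessel recurrences give
\begin{equation}\label{eq:ode}
p'=-\mu q,\qquad(rq)'=\mu rp,\qquad(rpq)'=\mu r(p^2-q^2).
\end{equation}
Let $\alpha:=(p+q)/2$, $\beta:=(p-q)/2$ and
\begin{equation}\label{eq:Theta}
\Theta:=r\alpha^2+\phi\beta^2+2rq\beta-\xi=
\begin{cases}
\frac r2(p^2-q^2)+(1-r)\beta^2,&r\le1,\\[0.5ex]
c(1-r)-p_1^2(r-1-\log r),&r\ge1.
\end{cases}
\end{equation}

\begin{prop}\label{prop:transplant}
For every domain $\Omg$ containing the origin there is $U\in H^1(\Omg)$ such that
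\[
\frt_\mu[U]\le2\pi\mu\int_{\p\Omg}\Theta(r)\dd\omega .
\]
\end{prop}

\begin{proof}
\emph{Step 1. The test function.} By Lemma~\ref{lem:RH} there is $b\in W_-$ with
\[
\eth b-\mu\bar b=-\alpha'h-\mu\alpha\bar h,\qquad b(0)\in\R .
\]
Put $\eta:=b-\beta h$ and
\[
U:=\alpha h+b=ph+\eta,\qquad V:=\alpha h-b=qh-\eta .
\]
Then $\eta(0)$ is real, and
\begin{equation}\label{eq:eta}
\eth U=-\mu\ov V,\qquad\eth\eta=\mu\bar\eta-\mu q\bar h-p'h .
\end{equation}
In particular $4|\db U|^2=\mu^2|V|^2$. Define
\[
X:=-\phi\eta^2+2rq\,h\eta+\xi h^2\in W^{1,4}(\Omg),\qquad\Xi:=\mu r\big(|V|^2-|U|^2\big)+\re\eth X .
\]
Since $X(0)=-\eta(0)^2$, formula~\eqref{eq:CP} yields
\begin{equation}\label{eq:key}
\frac{\frt_\mu[U]}\mu=\int_\Omg\frac\Xi r\dd x-2\pi\eta(0)^2+\int_{\p\Omg}\frac{r|U|^2-\re(\bn\ov\be X)}{r}\dd\Sigma .
\end{equation}

\emph{Step 2. The interior term.} We have
\begin{align*}
|V|^2-|U|^2&=(q^2-p^2)|h|^2-2(p+q)\re(h\bar\eta),\\
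\eth X&=-\phi'\eta^2+2(rq)'h\eta+\xi'h^2+2(rqh-\phi\eta)\,\eth\eta .
\end{align*}
Inserting~\eqref{eq:eta} and collecting terms, we find
\begin{align*}
\Xi={}&-2\mu\phi|\eta|^2-\phi'\re(\eta^2)\\
&+2\mu(\phi q-rp)\re(h\bar\eta)+2\big((rq)'+\phi p'\big)\re(h\eta)\\
&-\mu r(p^2+q^2)|h|^2+(\xi'-2rqp')\re(h^2).
\end{align*}
For $r<1$, relations~\eqref{eq:ode} give $(rq)'+p'=\mu(rp-q)$ and $\xi'-2rqp'=\mu r(p^2+q^2)$. Hence
\[
\Xi=-2\mu\Big[|\eta|^2+2(rp-q)\im h\,\im\eta+r(p^2+q^2)(\im h)^2\Big].
\]
On this range $p\ge p_1>1/2$ and $0\le q\le\mu r/2\le2rp$. Thus $(rp-q)^2\le r^2p^2\le r(p^2+q^2)$, and $\Xi\le0$.

For $r>1$ both mixed coefficients vanish, and $\xi'-2rqp'=2\mu p_1^2=\mu r(p^2+q^2)$. Hence
\[
\Xi=-2\mu r|\eta|^2-\re(\eta^2)-4\mu p_1^2(\im h)^2\le0,
\]
because $2\mu r>1$.

\emph{Step 3. The boundary term.} In terms of $b$,
\[
X=-\phi b^2+2(\phi\beta+rq)hb+(\xi-\phi\beta^2-2rq\beta)h^2 .
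\]
By~\eqref{eq:bdry}, on $\p\Omg$ we have $|U|^2=\alpha^2|h|^2+|b|^2$, and therefore
\[
r|U|^2-\re(\bn\ov\be X)=\Theta|h|^2-(\phi-r)|b|^2\le\Theta|h|^2 .
\]
Together with~\eqref{eq:key} and Step 2, this proves the claim.
\end{proof}

\subsection{The upper bound: precise statement and proof}
We need one property of $\Theta$, which is proved in Appendix~\ref{app:bessel}.

\begin{lem}\label{lem:Theta}
One has $\Theta(r)\le c(1-r)$ for all $r\ge0$, with equality only at $r=1$.
\end{lem}

\begin{thm}\label{thm:main}
Let $\Omg\subset\R^2$ be a bounded $C^2$-domain, not necessarily simply connected, and let $a\in\Omg$. Then
\[
\mu_1(\Omg)\le\frac{\mu_1(\D)}{\cR(\Omg,a)}\le\gamma(\Omg,a)\,\mu_1(\D)\le\frac{\mu_1(\D)}{\dist(a,\p\Omg)} .
\]
If $\Omg$ is a disk centred at $a$, all four quantities coincide. Otherwise the first inequality is strict.
\end{thm}

\begin{proof}
The last two inequalities come from Proposition~\ref{prop:R}. For a disk centred at $a$ the two outer quantities agree, so we may exclude this case. The product $\mu_1(\Omg)\cR(\Omg,a)$ is invariant under translations and dilations. We may therefore assume that $a=0$, $\cR(\Omg,0)=1$ and $\Omg\ne\D$.

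Then $\p\Omg$ contains an arc on which $r\ne1$. The non-zero holomorphic function $h$ cannot vanish on a whole boundary arc, so this arc has positive $\omega$-measure. Proposition~\ref{prop:transplant} and Lemma~\ref{lem:Theta} give
\[
\frt_\mu[U]<2\pi\mu c\int_{\p\Omg}(1-r)\dd\omega=0 .
\]
By Proposition~\ref{prop:var}, $\mu_1(\Omg)<\mu$.
\end{proof}

\subsection{Geometric consequences}
Take for $a$ the centre of a largest inscribed disk, or the point $f(0)$, and use Proposition~\ref{prop:R}. This gives the following.

\begin{corol}
Inequalities~\eqref{eq:inradius} and~\eqref{eq:conformal} hold. The disk is the only maximizer of $\mu_1$ among domains of given inradius, and among simply connected domains of given maximal conformal radius.
\end{corol}

\begin{rem}
Write the Green function of $\Omg$ as $G(z,a)=\log(r_{\rm h}/|z-a|)+o(1)$ near $a$, so that $r_{\rm h}$ is the harmonic radius. Every $F$ in the definition of $\gamma$ satisfies $\log|F|\le-G$, by the maximum principle. Hence $\gamma\le1/r_{\rm h}$, and~\eqref{eq:main} contains the analogue $\mu_1(\Omg)\le\mu_1(\D)/r_{\rm h}$ of Hersch's theorem.
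\end{rem}

\begin{rem}\label{rem:compare}
Let $\Omg$ be simply connected. Bonnesen's inequality $|\Omg|+\pi\ri^2\le\ri|\p\Omg|$ (see~\cite{Os}) shows that~\eqref{eq:inradius} implies~\eqref{eq:ABLO}. If $f=\sum c_nz^n$ is as in~\eqref{eq:LO}, then
\[
2\pi\|f'\|_{\mathcal H^2(\D)}^2=2\pi\sum n^2|c_n|^2\ge2\pi\sum n|c_n|^2=2|\Omg|\ge|\Omg|+\pi\dist(0,\p\Omg)^2 .
\]
The right side of~\eqref{eq:LO} is thus at least $\kappa_\star\mu$. The Pestov--Ionin theorem~\cite{PI} states that $\kappa_\star\ge1/\ri$, so~\eqref{eq:inradius} implies~\eqref{eq:LO} as well.

The gain can be arbitrarily large. For the domains $\{r<1+\varepsilon\cos n\theta\}$, with $\varepsilon\in(0,1)$ fixed, the bounds~\eqref{eq:LO}--\eqref{eq:DMS} tend to infinity with $n$. Inequality~\eqref{eq:inradius} gives $\mu_1\le\mu/(1-\varepsilon)$ for every $n$.
\end{rem}

The next result is the counterpart of the Makai--Hayman inequality~\cite{Ma,Ha} for the Dirichlet Laplacian. It shows that on simply connected domains~\eqref{eq:inradius} loses at most an absolute factor. The proof is in Appendix~\ref{app:lower}.

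\begin{prop}\label{prop:lower}
There is an absolute constant $c_0>0$ such that $\mu_1(\Omg)\ge c_0/\ri$ for every simply connected domain $\Omg$.
\end{prop}

\section{Further upper bounds}\label{sec:more}

\subsection{Positive mass and other boundary conditions}
For $m\ge0$ and $\vartheta>0$, add $\operatorname{diag}(m,-m)$ to the differential expression of $\Op$ and impose $v=\ii\vartheta\bn u$ on $\p\Omg$. This gives the quantum dot operators of~\cite{DMS1,DMS2,Du}. Let $\lambda_\Omg(\vartheta,m)$ be the first non-negative eigenvalue, so that $\lambda_\Omg(1,0)=\mu_1(\Omg)$.

\begin{thm}\label{thm:mass}
Let $\rho$ be the inradius of a domain $\Omg$, or let $\rho=|f'(0)|$ for a conformal map $f\colon\D\to\Omg$. Then $\lambda_\Omg(\vartheta,m)\le\lambda_{\rho\D}(\vartheta,m)$ for all $\vartheta>0$ and $m\ge0$.
\end{thm}

\begin{proof}
Scaling only changes $m$, so we may take $\rho=1$. Put $\lambda=\lambda_\D(\vartheta,m)$, $k=\sqrt{\lambda^2-m^2}$ and $\tau=\vartheta(\lambda+m)$. Then $k$ is positive and lies below the first zero of $J_0$, and $\tau=kJ_1(k)/J_0(k)$; see~\cite[\S1.1]{DMS2}. By~\cite[Theorem 2.2]{Du}, we have $\lambda_\Omg(\vartheta,m)\le\lambda$ as soon as some non-zero $U\in H^1(\Omg)$ satisfies
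\[
Q[U]:=4\|\db U\|_\Omg^2-k^2\|U\|_\Omg^2+\tau\|U\|_{\p\Omg}^2\le0 .
\]
The function $g=J_0(kr)/J_0(k)$ has $\|\nabla g\|_\D^2-k^2\|g\|_\D^2=-2\pi\tau$.

Suppose first that $\D\subset\Omg$. Take $U=g-1+h$ in $\D$ and $U=r^{-s}h$ in $\Omg\setminus\D$. Since $h-1$ is orthogonal to radial functions in $\D$,
\[
Q[U]\le\int_{\Omg\setminus\D}\Big(\frac{s^2}{r^2}-k^2\Big)|U|^2\dd x+2\pi\tau\int_{\p\Omg}(r^{1-2s}-1)\dd\omega .
\]
If $k\ge1/2$, the choice $s=1/2$ gives $Q[U]\le0$. If $k<1/2$, then $\tau\le k^2/(2J_0(k))\le k^2$, and we take $s=0$. Formula~\eqref{eq:CP} with $X=(r-1)_+h^2$ gives $2\pi\int(r-1)\dd\omega\le\|h\|^2_{\Omg\setminus\D}$, so again $Q[U]\le0$.

In the second case we may assume $f'(0)=1$. Define $U$ by $U\circ f=g-1+(f')^{-1/2}$, where the root equals $1$ at the origin. Then $4\|\db U\|_\Omg^2=\|\nabla g\|_\D^2$ and $\|U\|_{\p\Omg}^2=2\pi$. The function $(g-1)f'+(f')^{1/2}$ has mean $g(r)$ on the circle of radius $r$. Hence
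\[
\|U\|_\Omg^2=\big\|(g-1)f'+(f')^{1/2}\big\|_\D^2\ge\|g\|_\D^2,
\]
and $Q[U]\le0$.
\end{proof}

\subsection{Bounds by area and perimeter}
The upper bounds below use parallel coordinates, as does~\cite{DMS2}. The test functions are those of P\'olya~\cite{Po} and of Payne and Weinberger~\cite{PW}, adapted to $\frt_E$. The lower bound for the example follows the slicing argument used for rectangles in~\cite{BK}.

\begin{thm}\label{thm:AP}
Every simply connected domain $\Omg$ satisfies
\[
\text{\rm(i)}\quad\mu_1(\Omg)<\frac\pi4\frac{|\p\Omg|}{|\Omg|},\qquad\qquad
\text{\rm(ii)}\quad\sqrt{|\Omg|}\,\mu_1(\Omg)\le\sqrt\pi\,\mu_1(\D)+4\delta .
\]
Even for smooth convex domains, $\pi/4$ cannot be lowered in {\rm(i)}, and $4$ cannot be replaced in {\rm(ii)} by a number less than $\pi^{3/2}/2$.
\end{thm}

\begin{proof}
Write $A=|\Omg|$ and $P=|\p\Omg|$. For $\varphi\in C^1([0,A])\setminus\{0\}$, the first Robin eigenvalue of $\Omg$ with parameter $E>0$ is at most
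\[
\Big(\int_0^A(P^2-4\pi A+4\pi s)\varphi'^2\dd s+EP\varphi(A)^2\Big)\Big/\int_0^A\varphi^2\dd s .
\]
This is the estimate of~\cite[Section III]{PW}, proved in detail in~\cite[Section 2]{DMS2}, written in the area variable. For real $U$ one has $4|\db U|^2=|\nabla U|^2$. Proposition~\ref{prop:var} therefore gives $\mu_1(\Omg)<E$ whenever
\[
I:=\int_0^A\big[(P^2-4\pi A+4\pi s)\varphi'^2-E^2\varphi^2\big]\dd s+EP\varphi(A)^2<0 .
\]

For (i), take $E=\pi P/(4A)$ and $\varphi(s)=\cos(\pi s/(4A))$. The weight is less than $P^2$ for $s<A$, so $I<-2AE^2/\pi+EP/2=0$.

For (ii), we may assume $A=\pi$ and $P=2\pi(1+\delta)$ with $\delta>0$. Take $\varphi(s)=J_0(\mu\sqrt{s/\pi})$. The integrals
\[
\int_0^1p^2r\dd r=p_1^2,\qquad\int_0^1q^2r\dd r=p_1^2\Big(1-\frac1\mu\Big),\qquad\int_0^1\frac{q^2}r\dd r=\frac12-p_1^2
\]
give
\[
\frac I{2\pi p_1^2}=\mu^2-\mu+K\delta(2+\delta)+E(1+\delta)-E^2,\qquad K:=\mu^2\Big(\frac1{2p_1^2}-1\Big).
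\]
For $E=\mu+\frac94\delta$ the right side equals $(2K+\frac94-\frac72\mu)\delta+(K-\frac{45}{16})\delta^2$. By~\eqref{eq:num} we have $K<1.373$, and both coefficients are negative. As $\frac94\sqrt\pi<4$, this proves (ii).

For the last assertion let $N\in\mathbb N$ and consider the smooth convex domain
\[
\Omg_N=\{|x_1|<N^2,\ |x_2|<g(x_1)\},\qquad g(x_1)=\big(1-(x_1/N^2)^{2N}\big)^{1/2}.
\]
Note that $g\le1$ and $g|g'|\le1/N$. Let $\psi=(u,v)^\top\in\dom\mathsf D_{\Omg_N}$. By convexity, $\|\mathsf D_{\Omg_N}\psi\|\ge\|\nabla\psi\|$; see~\cite[Section 3]{LO}. The normals $\bn_\pm$ at the ends of the vertical chord over $x_1$ make an angle $2\sigma\le\pi$, where
\[
\sigma=\arctan(1/|g'|)\ge\arctan(Ng)\ge g\arctan N .
\]
For almost every $x_1$, define $y(t)=u(x_1,t)$ on $[-g,g]$ and $y(t)=v(x_1,2g-t)/(\ii\bn_+)$ on $[g,3g]$. The boundary condition shows that $y\in H^1(-g,3g)$ and $y(3g)=e^{\pm2\ii\sigma}y(-g)$. Expanding in a Fourier series gives $\|y'\|\ge\frac{\sigma}{2g}\|y\|$. After integrating in $x_1$ we obtain $\mu_1(\Omg_N)\ge\frac12\arctan N$.

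The area and the perimeter of $\Omg_N$ are both asymptotic to $4N^2$. In view of (i), it follows that $\mu_1A/P\to\pi/4$. Moreover $\delta\to\infty$ and $\sqrt A\,\mu_1/\delta\to\pi^{3/2}/2$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:Theta}}\label{app:bessel}
For $r\ge1$ the claim follows from~\eqref{eq:Theta}, since $\log r<r-1$ when $r>1$. Let $0\le r<1$, and put $t=1-r$ and $\Theta_0=\frac r2(p^2-q^2)$. From~\eqref{eq:ode} we get $(p^2+q^2)'=-2q^2/r$ and
\[
\Theta_0'=\tfrac12(p^2+q^2)-2\mu rpq,\qquad\Theta_0''+4\mu^2\Theta_0=-q^2/r\le0 .
\]
Also $\Theta_0(1)=0$ and $\Theta_0'(1)=-c$. Since $2\mu<\pi$, variation of constants and Euler's product for the sine give
\[
\Theta_0(r)\le\frac{c\sin2\mu t}{2\mu}\le ct\Big(1-\frac{4\mu^2t^2}{\pi^2}\Big).
\]
Next, the formula $J_1(x)=\frac1\pi\int_0^\pi\sin(x\sin\theta)\sin\theta\dd\theta$ implies $|J_1+J_1'|\le2\sqrt2/\pi$. As $\beta'=-\frac\mu2(J_1+J_1')(\mu r)$ and $\beta(1)=0$, we obtain $\beta^2\le2\mu^2t^2/\pi^2$. Altogether,
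\[
\Theta(r)=\Theta_0(r)+t\beta^2\le ct-\frac{2\mu^2}{\pi^2}(2c-1)t^3<ct,
\]
because $c>1/2$ by~\eqref{eq:num}.\qed

\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}
We scale so that $\ri=1$. For $a\in\Omg$ let $F_a\colon\Omg\to\D$ be conformal with $F_a(a)=0$. Put $\varrho=\varrho(a,z)=|F_a(z)|$, which is symmetric in $a$ and $z$, and $R(a)=1/|F_a'(a)|$. Then $|F_a'(z)|=(1-\varrho^2)/R(z)$, and $R\le4$ by Koebe's theorem. In the variable $\zeta=F_a(z)$, the measure $\dd\nu=R^{-2}\dd x$ is $(1-|\zeta|^2)^{-2}$ times area.

\smallskip\noindent\emph{Step 1. A pointwise bound.} Let $\psi=(u,v)^\top\in\dom\Op$ be smooth inside $\Omg$, and let $G=\sqrt{F_a'}$. On $\p\Omg$ we have $\bn G/F_a=\ov G$. The Cauchy--Pompeiu formula and~\eqref{eq:green} with $W=G$ give
\[
\frac{2\pi u(a)}{G(a)}=\int_\Omg\Big(-2\ii\p_zv\,\ov G-2\db u\,\frac G{F_a}\Big)\dd x .
\]
Charge conjugation gives the corresponding formula for $v$. Hence
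\[
|\psi(a)|\le\frac1\pi\int_\Omg k(a,z)|\Op\psi(z)|\dd x,\qquad k(a,z)=\frac{\sqrt{1-\varrho^2}}{\varrho\sqrt{R(a)R(z)}} .
\]

\noindent\emph{Step 2. Functions supported in a square.} Suppose that $\psi$ vanishes outside a square $S$ of side $\ell$, and fix $t\in(0,1)$. By the Schur test with the function $1/R$, the kernel $k\mathbf 1_{\varrho\le t}$ defines an operator on $L^2(\Omg)$ of norm at most
\[
M(t):=4\int_{|\zeta|\le t}\frac{\dd x}{|\zeta|(1-|\zeta|^2)^{3/2}}=\frac{8\pi t}{\sqrt{1-t^2}} .
\]
To treat $\varrho>t$, let $\Pi$ be a Poisson kernel of $\Omg$ with a fixed boundary pole. For each $a$ there is $\zeta_a\in\T$ with $\Pi(z)=\Pi(a)(1-|\zeta|^2)/|\zeta_a-\zeta|^2$. By the Schur test with $\Pi^{1/2}$, the kernel $(\varrho^{-2}-1)\mathbf 1_{\varrho>t}$ has norm on $L^2(\nu)$ at most
\[
\varepsilon(t):=\int_{t<|\zeta|<1}\frac{\dd x}{|\zeta|^2(1-|\zeta|^2)^{1/2}|1-\zeta|}.
\]
This integral converges, so $\varepsilon(t)\to0$ as $t\to1$. The squared Hilbert--Schmidt norm of $k\mathbf 1_{\varrho>t}$ on $L^2(S\cap\Omg)$ is therefore
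\[
\iint_{(S\cap\Omg)^2}\mathbf 1_{\varrho>t}\,(\varrho^{-2}-1)R(a)R(z)\dd\nu\dd\nu\le\varepsilon(t)\int_{S\cap\Omg}R^2\dd\nu\le\varepsilon(t)\ell^2 .
\]
We conclude that $\pi\|\psi\|_\Omg\le\big(M(t)+\ell\sqrt{\varepsilon(t)}\big)\|\Op\psi\|_\Omg$.

\smallskip\noindent\emph{Step 3. Localization.} Choose smooth real functions $\chi_j$, supported in squares of side $\ell$, with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le C_0^2/\ell^2$, where $C_0$ is absolute. Let $\psi$ be a normalized eigenfunction for $\mu_1(\Omg)$. Since $\sum\chi_j\nabla\chi_j=0$,
\[
\sum\|\Op(\chi_j\psi)\|_\Omg^2\le\mu_1(\Omg)^2+C_0^2/\ell^2 .
\]
Applying Step 2 to each $\chi_j\psi$ gives $\pi\le\big(M(t)+\ell\sqrt{\varepsilon(t)}\big)\big(\mu_1(\Omg)+C_0/\ell\big)$. Fix $t$ with $C_0\sqrt{\varepsilon(t)}\le1$ and take $\ell=C_0M(t)$. Then $\mu_1(\Omg)\ge(\pi-2)/(2M(t))$.\qed

\begin{thebibliography}{99}
\bibitem{AQ} H.~Ammari and J.~Qiu, \emph{On the Dirac Faber--Krahn conjecture}, arXiv:2610.08665.
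\bibitem{ABLO} P.~R.~S.~Antunes, R.~D.~Benguria, V.~Lotoreichik and T.~Ourmi\`eres-Bonafos, \emph{A variational formulation for Dirac operators in bounded domains. Applications to spectral geometric inequalities}, Comm. Math. Phys. 386 (2021), 781--818.
\bibitem{Be} S.~R.~Bell, \emph{The Cauchy transform, potential theory and conformal mapping}, 2nd ed., CRC Press, 2016.
\bibitem{BFSV1} R.~D.~Benguria, S.~Fournais, E.~Stockmeyer and H.~Van Den Bosch, \emph{Self-adjointness of two-dimensional Dirac operators on domains}, Ann. Henri Poincar\'e 18 (2017), 1371--1383.
\bibitem{BFSV2} R.~D.~Benguria, S.~Fournais, E.~Stockmeyer and H.~Van Den Bosch, \emph{Spectral gaps of Dirac operators describing graphene quantum dots}, Math. Phys. Anal. Geom. 20 (2017), 11.
\bibitem{BK} Ph.~Briet and D.~Krej\v{c}i\v{r}\'ik, \emph{Spectral optimization of Dirac rectangles}, J. Math. Phys. 63 (2022), 013502.
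\bibitem{CHI1} D.~Chelkak, C.~Hongler and K.~Izyurov, \emph{Conformal invariance of spin correlations in the planar Ising model}, Ann. of Math. 181 (2015), 1087--1138.
\bibitem{CHI2} D.~Chelkak, C.~Hongler and K.~Izyurov, \emph{Correlations of primary fields in the critical Ising model}, arXiv:2103.10263.
\bibitem{Du} J.~Duran, \emph{Eigenvalue bounds for quantum dot Dirac operators}, arXiv:2605.30228.
\bibitem{DMS1} J.~Duran, A.~Mas and T.~Sanz-Perela, \emph{A connection between quantum dot Dirac operators and $\overline\partial$-Robin Laplacians in the context of shape optimization problems}, J. Funct. Anal. 290 (2026), 111398.
\bibitem{DMS2} J.~Duran, A.~Mas and T.~Sanz-Perela, \emph{A Payne--Weinberger inequality for quantum dot Dirac operators}, arXiv:2609.02325.
\bibitem{Ga} P.~R.~Garabedian, \emph{Schwarz's lemma and the Szeg\"o kernel function}, Trans. Amer. Math. Soc. 67 (1949), 1--35.
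\bibitem{Ha} W.~K.~Hayman, \emph{Some bounds for principal frequency}, Applicable Anal. 7 (1978), 247--254.
\bibitem{He} J.~Hersch, \emph{Transplantation harmonique, transplantation par modules, et th\'eor\`emes isop\'erim\'etriques}, Comment. Math. Helv. 44 (1969), 354--366.
\bibitem{LO} V.~Lotoreichik and T.~Ourmi\`eres-Bonafos, \emph{A sharp upper bound on the spectral gap for graphene quantum dots}, Math. Phys. Anal. Geom. 22 (2019), 13; arXiv:1812.03029.
\bibitem{Ma} E.~Makai, \emph{A lower estimation of the principal frequencies of simply connected membranes}, Acta Math. Acad. Sci. Hungar. 16 (1965), 319--323.
\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.
\bibitem{Os} R.~Osserman, \emph{Bonnesen-style isoperimetric inequalities}, Amer. Math. Monthly 86 (1979), 1--29.
\bibitem{PW} L.~E.~Payne and H.~F.~Weinberger, \emph{Some isoperimetric inequalities for membrane frequencies and torsional rigidity}, J. Math. Anal. Appl. 2 (1961), 210--216.
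\bibitem{PI} G.~Pestov and V.~Ionin, \emph{On the largest possible circle imbedded in a given closed curve}, Dokl. Akad. Nauk SSSR 127 (1959), 1170--1172.
\bibitem{Po} G.~P\'olya, \emph{Two more inequalities between physical and geometrical quantities}, J. Indian Math. Soc. 24 (1960), 413--419.
\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}, \emph{Isoperimetric inequalities in mathematical physics}, Princeton University Press, 1951.
\bibitem{Pom} Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.
\end{thebibliography}

\end{document}
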